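\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathscr F}
\newcommand{\Pk}{\mathscr P_k}
\newcommand{\law}{\mathscr L}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\cn}[2]{\|#1\|_{#2|\F_0}}

\title{\bf A Coupling Proof of the Derivative Formula\\ for Singular McKean--Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of F.-Y. Wang's Bismut formula for McKean--Vlasov SDEs with a locally integrable drift and a Sobolev noise coefficient. A single coupling yields the formula directly for bounded measurable functions, without Malliavin calculus, and also yields $L$-differentiability under a weaker condition than before. A counterexample shows that the original integrability hypothesis needs a correction when the Lipschitz part of the drift is unbounded. The theorem is proved with this correction.
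\end{abstract}

\section{Introduction and main results}

Bismut's formula \cite{B} writes the gradient of a diffusion semigroup as an expectation in which the test function is not differentiated. For SDEs with locally integrable drift it was obtained in \cite{XXZZ}, for $C_b^1$ test functions and almost every starting point. For McKean--Vlasov SDEs, derivatives in the initial distribution were computed in \cite{RW,BRW} for regular coefficients, in \cite{HSW} for Dini continuous drifts, and by Wang \cite{W} for locally integrable drifts and Sobolev noise coefficients. The recent paper \cite{R} treats singular interactions, starting from the formula of \cite{W} for the decoupled equation.

The proof in \cite{W} has four stages. Malliavin integration by parts gives the formula for classical SDEs and Lipschitz test functions. The Markov property extends it to measurable functions. A second perturbation argument handles the distribution variable. Finally, continuity estimates for the derivative processes give $L$-differentiability. We replace these stages by one argument, based on three observations.
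\begin{itemize}
\item After Zvonkin's transform, the coefficients satisfy a Lipschitz bound whose constant depends on only \emph{one} of the two points. Thus one lemma linearizes every perturbation of a fixed solution, controlled or not.
\item The mean field term of the linearized equation solves a linear Volterra equation.
\item A bounded control makes a solution started at distance $\eps$ meet the fixed solution exactly at time $t$, outside an event of probability $o(\eps)$. The first order term of its Girsanov density is the whole Bismut weight.
\end{itemize}

Several ingredients are known. Coupling by change of measure goes back to \cite{ATW}, and was used for derivative formulas in \cite{GW}. Our control is a truncated variant of the one introduced in \cite{W11} for Harnack inequalities with multiplicative noise, which \cite{ZY} combined with Zvonkin's transform. The one-point bound comes from Morrey's inequality; see \cite{CC,BCD,G} for its use in uniqueness problems. Removing the Lipschitz drift by its flow is taken from \cite{ZY}, and working with moments conditioned on $\F_0$ from \cite{HSW,W}.

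One hypothesis of \cite{W} has to be changed, because \emph{the main theorem of \cite{W} is false as printed}: Section 5 gives a counterexample with smooth coefficients. There the singular terms are measured on fixed unit balls, whereas the balls must move with the Lipschitz drift. With this change we prove all the conclusions of \cite[Theorems 1.1--1.3]{W}. Remark \ref{rem1} lists the standard cases in which the change has no effect.

\subsection{McKean--Vlasov SDE}

Fix $T>0$ and $k\in[1,\infty)$, and put $k^*=k/(k-1)\in(1,\infty]$. Let $\Pk$ be the set of probability measures on $\R^d$ with finite $k$-th moment, with the Wasserstein distance $\W_k$. Let $W$ be an $m$-dimensional Brownian motion on a complete filtered probability space $(\Omega,\{\F_t\},\PP)$. Enlarging the space if necessary, we take $\F_0$ atomless. We write $\law_\xi$ for the law of $\xi$, $|\cdot|$ for the Euclidean norm of vectors and matrices, and
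\[
\|\xi\|_j=(\E|\xi|^j)^{1/j},\qquad \cn{\xi}{j}=\big(\E[|\xi|^j|\F_0]\big)^{1/j},\qquad U_t^\star=\sup_{s\le t}|U_s|.
\]
We study the equation
\begin{equation}\label{MV}
\dd X_t=b_t(X_t,\law_{X_t})\dd t+\sigma_t(X_t)\dd W_t,\qquad t\in[0,T],
\end{equation}
with measurable coefficients. Solutions are required to satisfy $\law_{X_\cdot}\in C([0,T];\Pk)$ and $\E\int_0^T|b_t(X_t,\law_{X_t})|\dd t<\infty$. For a solution $X^\mu$ with initial law $\mu$, put
\[
\mu_t=P_t^*\mu=\law_{X_t^\mu},\qquad P_tf(\mu)=\E f(X_t^\mu),\qquad f\in\mathscr B_b(\R^d).
\]
Each $\nu\in C([0,T];\Pk)$ defines a \emph{frozen equation}
\begin{equation}\label{FR}
\dd X_t=b_t(X_t,\nu_t)\dd t+\sigma_t(X_t)\dd W_t.
\end{equation}
Its solution for $\nu_t=\mu_t$ and $X_0=x$ is denoted by $X^{\mu,x}$.

\subsection{Intrinsic derivative in $\Pk$}

We follow \cite{BRW,W}. A continuous function $g$ on $\Pk$ is \emph{intrinsically differentiable} at $\mu$ if
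\[
D^I_\phi g(\mu)=\lim_{\eps\downarrow0}\eps^{-1}\big\{g(\mu\circ(id+\eps\phi)^{-1})-g(\mu)\big\}
\]
exists and is a bounded linear functional of $\phi\in T_{\mu,k}:=L^k(\R^d\to\R^d;\mu)$. The function in $L^{k^*}(\mu)$ representing this functional is $D^Ig(\mu)$. If also
\[
g(\mu\circ(id+\phi)^{-1})-g(\mu)-D^I_\phi g(\mu)=o(\|\phi\|_{L^k(\mu)}),
\]
then $g$ is \emph{$L$-differentiable} at $\mu$, and we write $D^Lg=D^Ig$.

The class $\mathscr D_k$ consists of the continuous functions $g$ on $\R^d\times\Pk$ that are differentiable in $x$ and $L$-differentiable in $\mu$, and for which $D^Lg(x,\mu)(y)$ has a jointly continuous version with
\begin{equation}\label{growth}
|D^Lg(x,\mu)(y)|\le C(x,\mu)(1+|y|^{k-1})
\end{equation}
for some finite function $C$. Vector-valued functions are treated componentwise.

\subsection{Main results}

Write $b_t(x,\mu)=b^{(0)}_t(x)+b^{(1)}_t(x,\mu)$, and let $\mathscr K=\{(p,q)\in(2,\infty)^2:\frac dp+\frac2q<1\}$. Let $\Gamma$ be the set of curves that solve $\dot\gamma_t=b_t^{(1)}(\gamma_t,\nu_t)$ for some $\nu\in C([0,T];\Pk)$. The spaces $\tilde L^p_q$ and $\mathbb L^p_q$ are defined by the norms
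\[
\|f\|_{\tilde L^p_q}^q=\sup_{z\in\R^d}\int_0^T\|1_{B(z,1)}f_t\|_{L^p}^q\dd t,\qquad
\|f\|_{\mathbb L^p_q}^q=\sup_{\gamma\in\Gamma}\int_0^T\|1_{B(\gamma_t,1)}f_t\|_{L^p}^q\dd t.
\]
Our assumption $(H)$ has three parts.
\begin{enumerate}
\item[(1)] The matrix $a=\sigma\sigma^*$ and its inverse are bounded, and $a_t(x)$ is uniformly continuous in $x$, uniformly in $t$.
\item[(2)] We have $|b^{(0)}|\in\mathbb L^{p_0}_{q_0}$, and the weak gradient of $\sigma$ satisfies $|\nabla\sigma|\le\sum_{i=1}^lf_i$ with $0\le f_i\in\mathbb L^{p_i}_{q_i}$. Here $(p_i,q_i)\in\mathscr K$ for $0\le i\le l$.
\item[(3)] Each $b^{(1)}_t$ belongs to $\mathscr D_k$, and for some constant $K$ and all $t,x,\mu$,
\[
|b_t^{(1)}(0,\delta_0)|+|\nabla b_t^{(1)}(x,\mu)|+\|D^Lb_t^{(1)}(x,\mu)\|_{L^{k^*}(\mu)}\le K.
\]
\end{enumerate}
Since $p_i>d$, we may and do take each $\sigma_t$ continuous. Put $\zeta=\sigma^*a^{-1}$.

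\begin{rem}\label{rem1}
The assumption in \cite{W} is $(H)$ with $\tilde L^{p_i}_{q_i}$ in place of $\mathbb L^{p_i}_{q_i}$. If $b^{(1)}$ is bounded, the curves in $\Gamma$ travel a bounded distance, so the two assumptions coincide. For general $b^{(1)}$ we have
\[
\|f\|^q_{\mathbb L^p_q}\le\int_0^T\sup_z\|1_{B(z,1)}f_t\|_{L^p}^q\dd t.
\]
Hence $\mathbb L^p_q$ contains all time-independent elements of $\tilde L^p_q$, all bounded functions, and $L^q([0,T];L^p(\R^d))$.
\end{rem}

Below, $c$ denotes constants that do not depend on the initial data or on $f$.

\begin{thm}\label{T1}
Under $(H)$, equations \eqref{MV} and \eqref{FR} are strongly and weakly well-posed for initial laws in $\Pk$. For each $j\ge1$, any two solutions $X,X'$ of \eqref{MV} satisfy
\begin{align}
\cn{X_T^\star}{j}&\le c\big(1+|X_0|+\|X_0\|_k\big),\label{mom}\\
\cn{(X-X')_T^\star}{j}&\le c\big(|X_0-X_0'|+\|X_0-X_0'\|_k\big).\label{stab}
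\end{align}
\end{thm}

The main result is the next theorem. In it, $X^{\mu,\eps\phi}$ solves \eqref{MV} with initial value $X_0^\mu+\eps\phi(X_0^\mu)$.

\begin{thm}\label{T2}
Assume $(H)$, and let $\mu\in\Pk$, $\phi\in T_{\mu,k}$ and $x,v\in\R^d$.

\smallskip\noindent{\rm(1)} The limits
\[
\nabla_\phi X^\mu=\lim_{\eps\downarrow0}\frac{X^{\mu,\eps\phi}-X^\mu}{\eps},\qquad
\nabla_vX^{\mu,x}=\lim_{\eps\downarrow0}\frac{X^{\mu,x+\eps v}-X^{\mu,x}}{\eps}
\]
exist in $L^k(\Omega\to C([0,T];\R^d))$. For each $j\ge1$,
\begin{equation}\label{dmom}
\cn{(\nabla_\phi X^\mu)_T^\star}{j}\le c\big(|\phi(X_0^\mu)|+\|\phi\|_{L^k(\mu)}\big),\qquad
\|(\nabla_vX^{\mu,x})^\star_T\|_j\le c|v|.
\end{equation}

\noindent{\rm(2)} For $t\in(0,T]$ and $f\in\mathscr B_b(\R^d)$, the function $P_tf$ is intrinsically differentiable on $\Pk$. If $\beta\in C^1([0,t])$, $\beta_0=0$ and $\beta_t=1$, then
\begin{equation}\label{BSM}
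\begin{split}
D^I_\phi P_tf(\mu)={}&\int_{\R^d}\E\Big[f(X_t^{\mu,x})\int_0^t\beta_s'\big\langle\zeta_s(X_s^{\mu,x})\nabla_{\phi(x)}X_s^{\mu,x},\dd W_s\big\rangle\Big]\mu(\dd x)\\
&+\E\Big[f(X_t^\mu)\int_0^t\Big\langle\zeta_s(X_s^\mu)\,\E\big[D^Lb_s^{(1)}(z,\mu_s)(X_s^\mu)\nabla_\phi X_s^\mu\big]\big|_{z=X_s^\mu},\dd W_s\Big\rangle\Big].
\end{split}
\end{equation}
Moreover, for each $p>1$, and with $c$ independent of $t$,
\begin{align}
\|D^IP_tf(\mu)\|_{L^{k^*}(\mu)}&\le\frac c{\sqrt t}\Big\|\cn{f(X_t^\mu)}{p}\Big\|_{k^*},\label{grad}\\
\sup_{|f|\le1}|P_tf(\mu)-P_tf(\mu')|&\le\frac c{\sqrt t}\W_k(\mu,\mu'),\qquad \mu'\in\Pk.\label{TV}
\end{align}
\end{thm}

Choosing $p\le k^*$ in \eqref{grad} gives the bound $ct^{-1/2}\|f(X_t^\mu)\|_{k^*}$.

\begin{thm}\label{T3}
Assume $(H)$ with $k>1$. Suppose that for each $s$, the function $C$ in \eqref{growth} for $g=b^{(1)}_s$ can be chosen locally bounded. Then $P_tf$ is $L$-differentiable on $\Pk$ for all $t\in(0,T]$ and $f\in\mathscr B_b(\R^d)$.
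\end{thm}

For this conclusion \cite{W} assumes uniform continuity of $\sigma$, $\nabla b^{(1)}$ and $D^Lb^{(1)}$. The last of these conditions alone implies ours, since it gives $|D^Lb_s^{(1)}(x',\mu')(y)|\le1+|D^Lb_s^{(1)}(x,\mu)(y)|$ for $(x',\mu')$ near $(x,\mu)$.

Section 2 contains three lemmas. Theorem \ref{T1} is proved in Section 3, and Theorems \ref{T2} and \ref{T3} in Section 4. Section 5 gives the counterexample.

\section{Chain rule and estimates for singular SDEs}

We shall use the following elementary fact.
\begin{enumerate}
\item[(U)] Let $F_n$ be bounded in $L^{k^*}$ and $G_n$ be bounded in $L^k$, and let one of the two sequences tend to $0$ in probability. Suppose that $|G_n|^k$ is uniformly integrable, or that $k>1$ and $|F_n|^{k^*}$ is uniformly integrable. Then $\E[|F_n||G_n|]\to0$.
\end{enumerate}
Indeed, the product tends to $0$ in probability, and it is uniformly integrable by H\"older's inequality.

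The first lemma is a form of the chain rule \cite[Theorem 2.1]{BRW}. We include a direct proof.

\begin{lem}\label{chain}
Let $g=b^{(1)}_s(z,\cdot)$ and $\xi,U\in L^k(\Omega\to\R^d)$. Then
\[
g(\law_{\xi+U})-g(\law_\xi)=\int_0^1\E\big[D^Lg(\law_{\xi+rU})(\xi+rU)\,U\big]\dd r.
\]
In particular, $|g(\mu)-g(\mu')|\le K\W_k(\mu,\mu')$.
\end{lem}

\begin{proof}
Suppose first that $(\xi,U)$ takes finitely many values. For all but finitely many $r$, the variable $U$ is then a function of $\xi+rU$. At such $r$, the definition of $D^Lg$ shows that the continuous function $r\mapsto g(\law_{\xi+rU})$ is differentiable, with derivative equal to the bounded integrand above. This proves the formula in this case. In general, approximate $(\xi,U)$ in $L^k$ by such pairs. The terms $D^Lg(\cdot)(\cdot)$ converge in probability and are bounded by $K$ in $L^{k^*}$, so (U) and dominated convergence apply.
\end{proof}

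Next we recall the standard facts behind Zvonkin's transform. Let $\hat a=\hat\sigma\hat\sigma^*$ satisfy $(H)(1)$, and let $|\hat b|\in\tilde L^{p_0}_{q_0}$.
\begin{enumerate}
\item[(F1)] For large $\lambda$, the equation $\partial_tu+\frac12{\rm tr}(\hat a\nabla^2u)+\nabla_{\hat b}u=\lambda u-\hat b$, $u_T=0$, has a continuous solution with $\|u\|_\infty+\|\nabla u\|_\infty\le\frac12$ and $|\nabla^2u|\in\tilde L^{p_0}_{q_0}$. The gradient $\nabla u_t$ is H\"older continuous, uniformly in $t$.
\item[(F2)] Put $\Phi_t=id+u_t$. A process $\hat X$ solves $\dd\hat X_t=\hat b_t(\hat X_t)\dd t+\hat\sigma_t(\hat X_t)\dd W_t$ if and only if $\Phi_t(\hat X_t)$ solves the SDE with drift $\lambda u_t\circ\Phi_t^{-1}$ and noise coefficient $((\nabla\Phi_t)\hat\sigma_t)\circ\Phi_t^{-1}$.
\item[(F3)] (Krylov--Khasminskii estimate.) If $(p,q)\in\mathscr K$ and $\|g\|_{\tilde L^p_q}\le N$, then every such $\hat X$ satisfies $\E[\exp\int_0^Tg_t(\hat X_t)^2\dd t\,|\F_0]\le c(N,p,q)$.
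\end{enumerate}
The constants depend on the coefficients only through the bounds and the modulus in $(H)(1)$, the exponents, and a bound on $\|\hat b\|_{\tilde L^{p_0}_{q_0}}$. See Theorem 3.1, Lemma 4.1 and the lemma on Zvonkin's transformation following it in \cite{XXZZ} (arXiv numbering). They are written there for square $\hat\sigma$, but the proofs use only the properties of $\hat a$. We use no differentiability result for SDEs from the literature.

\begin{lem}\label{zv}
For each $\nu\in C([0,T];\Pk)$ there are functions $\Theta,\tilde b,\tilde\sigma$ and $\Lambda\ge1+|b^{(0)}|\circ\Theta^{-1}$ on $[0,T]\times\R^d$ with the following properties. The constants do not depend on $\nu$.
\begin{enumerate}
\item[{\rm(Z1)}] Each $\Theta_t$ is a $C^1$-diffeomorphism of $\R^d$, and $\Theta,\nabla\Theta$ are jointly continuous. The matrices $(\nabla\Theta_t)^{\pm1}$ are bounded and $\alpha$-H\"older continuous, uniformly in $t$, for some $\alpha>0$.
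\item[{\rm(Z2)}] The coefficients $\tilde b_t,\tilde\sigma_t$ are continuous, $\tilde b$ is Lipschitz with $\sup_t|\tilde b_t(0)|<\infty$, and $\tilde\sigma$ is bounded. Let $h$ be bounded and progressive. Then $X$ solves \eqref{FR} with the additional drift $h_t$ if and only if $Y_t=\Theta_t(X_t)$ solves
\begin{equation}\label{Y}
\dd Y_t=\big\{\tilde b_t(Y_t)+\nabla\Theta_t(X_t)h_t\big\}\dd t+\tilde\sigma_t(Y_t)\dd W_t.
\end{equation}
\item[{\rm(Z3)}] For a.e.\ $(t,y)$, both $\tilde b_t$ and $\tilde\sigma_t$ are differentiable at $y$. For all $t,y,y'$,
\[
|\tilde b_t(y')-\tilde b_t(y)|+|\tilde\sigma_t(y')-\tilde\sigma_t(y)|\le\Lambda_t(y)|y'-y|.
\]
\item[{\rm(Z4)}] If $Y$ solves \eqref{Y}, then $\int_0^T\Lambda_t(Y_t)^2\dd t<\infty$ a.s. If $h=0$, then $(t,Y_t)$ a.s.\ spends zero time in any given Lebesgue null set, and
\begin{equation}\label{exp}
\E\Big[\exp\Big(N\int_0^T\Lambda_t(Y_t)^2\dd t\Big)\Big|\F_0\Big]\le c(N),\qquad N>0.
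\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
By Girsanov's theorem for the bounded process $\zeta_t(X_t)h_t$, it suffices to treat $h=0$.

(a) \emph{Removing the Lipschitz drift.} Let $b^\nu_t=b^{(1)}_t(\cdot,\nu_t)$, which has linear growth by Lemma \ref{chain}. Let $\bar b_t$ be its mollification at scale $1$. Then $|\bar b-b^\nu|\le K$, and the spatial derivatives of $\bar b$ are bounded. Let $\psi_t$ be the flow of $\bar b$, and put $\chi_t=\psi_t^{-1}$. Both maps have bounded first and second derivatives, and $(\partial_t+\nabla_{\bar b})\chi=0$. By It\^o's formula, $X$ solves \eqref{FR} if and only if $\hat X_t=\chi_t(X_t)$ solves the SDE with coefficients
\[
\hat b=\big\{(\nabla\chi)(b^{(0)}+b^\nu-\bar b)+\tfrac12{\rm tr}(a\nabla^2\chi)\big\}\circ\psi,\qquad
\hat\sigma=\{(\nabla\chi)\sigma\}\circ\psi.
\]
The flow $\gamma_t$ of $b^\nu$ is bi-Lipschitz with constant $\ee^{KT}$, and $|\psi_t-\gamma_t|\le c$ by Gronwall's inequality. Hence
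\[
\psi_t(B(z,1))\subset\gamma_t(B(z,c))\subset\textstyle\bigcup_iB(\gamma_t(z_i),1),
\]
where $\{z_i\}$ is an $\ee^{-KT}$-net of $B(z,c)$ of bounded cardinality. A change of variables gives $\|f\circ\psi\|_{\tilde L^p_q}\le c\|f\|_{\mathbb L^p_q}$. So (F1)--(F3) apply to $(\hat b,\hat\sigma)$, uniformly in $\nu$. Now (Z1) and (Z2) hold with
\[
\Theta=\Phi\circ\chi,\qquad \tilde b=\lambda u\circ\Phi^{-1},\qquad
\tilde\sigma=\{(\nabla\Phi)\hat\sigma\}\circ\Phi^{-1}=\{(\nabla\Theta)\sigma\}\circ\Theta^{-1}.
\]

(b) \emph{The one-point bound.} The maps $\Phi_t^{\pm1}$ are Lipschitz and move points by at most $\frac12$, so composition with them preserves $\tilde L^p_q$. Thus $|\nabla\tilde\sigma|\le\sum_{i=0}^lg_i$ with $0\le g_i\in\tilde L^{p_i}_{q_i}$. Fix $r\in(d,\min_ip_i)$. For a.e.\ $t$, Morrey's inequality gives
\[
|\tilde\sigma_t(y')-\tilde\sigma_t(y)|\le c\,\delta\Big(\delta^{-d}\int_{B(y,\delta)}|\nabla\tilde\sigma_t|^r\Big)^{1/r},\qquad\delta=|y'-y|>0,
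\]
and $\tilde\sigma_t$ is differentiable a.e.\ \cite[\S4.5.3, \S6.2]{EG}. Let $\mathscr M$ be the maximal operator over balls of radius at most $1$. Since $\tilde\sigma$ is bounded and $\tilde b$ is Lipschitz, (Z3) holds with
\[
\Lambda=c\Big(1+|b^{(0)}|\circ\Theta^{-1}+\sum_{i=0}^l(\mathscr Mg_i^r)^{1/r}\Big),
\]
where we set $\Lambda_t=\infty$ at the exceptional times. The maximal inequality in $L^{p_i/r}$ shows that $(\mathscr Mg_i^r)^{1/r}\in\tilde L^{p_i}_{q_i}$. So (F3) and H\"older's inequality give \eqref{exp}. The assertion on null sets follows by applying (F3) to arbitrarily large multiples of their indicators.
\end{proof}

\begin{rem}
The rest of the proof uses $(H)(2)$ only through (Z1)--(Z4). By step (b), these also hold for the transform used in \cite{W} whenever the Zvonkin and Khasminskii estimates invoked there are valid, uniformly in $\nu$ and in the starting point. So our proof covers all such cases as well.
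\end{rem}

The last lemma is a Gronwall inequality of a familiar type.

\begin{lem}\label{gr}
Let $\ell\ge1$ and $w\ge0$ be progressive and a.s.\ square integrable on $[0,T]$. Suppose that
\[
\dd U_s=\xi_s\dd s+\kappa_s\dd W_s,\qquad|\xi_s|+|\kappa_s|\le\ell_s|U_s|+w_s,
\]
and put $H_t=|U_0|+(\int_0^tw_s^2\dd s)^{1/2}$.
\begin{enumerate}
\item[{\rm(1)}] For a sequence of such processes with the same $\ell$, if $H^n_T\to0$ in probability, then $(U^n)_T^\star\to0$ in probability. In particular, $H_T=0$ implies $U=0$.
\item[{\rm(2)}] If \eqref{exp} holds with $\ell_t$ in place of $\Lambda_t(Y_t)$, then $\cn{U_t^\star}{j}\le c\cn{H_t}{2j}$ for all $j\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
For $N\ge3$ put $\bar U_s=U_s\exp(-N\int_0^s\ell_r^2\dd r)$. By It\^o's formula, there is a local martingale $M$ with $M_0=0$ such that
\[
\dd|\bar U_s|^2\le(2w_s^2-N\ell_s^2|\bar U_s|^2)\dd s+\dd M_s,\qquad
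\dd\langle M\rangle_s\le8|\bar U_s|^2(\ell_s^2|\bar U_s|^2+w_s^2)\dd s.
\]
Hence $A_t=\sup_{s\le t}\{|\bar U_s|^2+N\int_0^s\ell_r^2|\bar U_r|^2\dd r\}$ satisfies
\[
A_t\le2H_t^2+M_t^\star,\qquad
\langle M\rangle_t^{1/2}\le\{8A_t(A_t/N+H_t^2)\}^{1/2}\le5N^{-1/2}A_t+N^{1/2}H_t^2.
\]
Stop when $A$ reaches $|U_0|^2+n$, and apply the Burkholder--Davis--Gundy (BDG) inequality in $\cn{\cdot}{j}$. For $N=N(j)$ large, the term containing $A_t$ is absorbed. Letting $n\to\infty$ gives
\[
\cn{\bar U_t^\star}{2j}\le c\cn{H_t}{2j}.
\]
Assertion (2) follows by the Cauchy--Schwarz inequality. For (1), apply this bound to $U^n1_{\{|U_0^n|<1\}}$, stopped when $H^n$ reaches $1$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $X,X'$ solve \eqref{FR} for the flows $\nu,\nu'$, and take the transform $\Theta$ belonging to $\nu$. Then $X'$ solves the equation for $\nu$ with an additional drift bounded by $K\W_k(\nu_t,\nu_t')$. Lemma \ref{gr}(2), applied to $\Theta_t(X_t')-\Theta_t(X_t)$, gives
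\begin{equation}\label{fs}
\cn{(X'-X)_t^\star}{j}\le c|X_0'-X_0|+c\Big(\int_0^t\W_k(\nu_s,\nu_s')^2\dd s\Big)^{1/2}.
\end{equation}
In particular, pathwise uniqueness holds for \eqref{FR}. Equation \eqref{Y} with $h=0$ has a weak solution by Skorokhod's theorem, since its coefficients are continuous in space and of linear growth. By (Z2) and the Yamada--Watanabe theorem, \eqref{FR} is strongly and weakly well-posed.

The solution with $\nu\equiv\delta_0$ and $X_0=0$ is independent of $\F_0$, and its supremum has all moments by (Z1) and (Z2). Comparing with it in \eqref{fs}, we get for every $\nu$
\begin{equation}\label{fm}
\cn{X_t^\star}{j}\le c(1+|X_0|)+c\Big(\int_0^t\W_k(\nu_s,\delta_0)^2\dd s\Big)^{1/2}.
\end{equation}
Fix $X_0\in L^k$. By \eqref{fm}, the map $\nu\mapsto\law_{X_\cdot}$ sends $C([0,T];\Pk)$ into itself. By \eqref{fs}, it is a contraction for the metric $\sup_t\ee^{-Nt}\W_k(\nu_t,\nu_t')$ when $N$ is large. It depends on $X_0$ only through $\law_{X_0}$. Its unique fixed point gives the strong and weak well-posedness of \eqref{MV}; the drift is integrable by \eqref{exp} and \eqref{fm}.

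For solutions of \eqref{MV}, take $j=k$ and then $L^k$-norms in \eqref{fs} and \eqref{fm}. Gronwall's inequality yields
\[
\W_k(\law_{X_t},\law_{X_t'})\le c\|X_0-X_0'\|_k,\qquad \W_k(\law_{X_t},\delta_0)\le c(1+\|X_0\|_k).
\]
Inserting these bounds into \eqref{fs} and \eqref{fm} proves \eqref{stab} and \eqref{mom}.\qed

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

Fix $\mu\in\Pk$, and take the objects of Lemma \ref{zv} for the flow $\nu_s=\mu_s$.

\subsection{The linearized equation}

Let $X$ be any solution of \eqref{FR} for this flow, and put
\[
Y_s=\Theta_s(X_s),\qquad G_s=\nabla\Theta_s(X_s),\qquad\ell_s=\Lambda_s(Y_s).
\]
Let $\HH$ be the Banach space of progressive $\R^d$-valued processes in $L^{2k}(\dd s\otimes\PP)$. For $\F_0$-measurable $\eta$ and $h\in\HH$, consider
\begin{equation}\label{lin}
\dd v_s=\big\{\nabla_{v_s}\tilde b_s(Y_s)+G_sh_s\big\}\dd s+\nabla_{v_s}\tilde\sigma_s(Y_s)\dd W_s,\qquad v_0=G_0\eta.
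\end{equation}
By (Z3) and (Z4), this is a linear equation driven by continuous semimartingales, so it has a unique solution \cite[Theorem V.7]{P}. Put $V_s(\eta,h)=G_s^{-1}v_s$, which is linear in $(\eta,h)$. Lemma \ref{gr}(2) gives
\begin{equation}\label{V}
\cn{V(\eta,h)_t^\star}{j}\le c|\eta|+c\Big\|\Big(\int_0^t|h_s|^2\dd s\Big)^{1/2}\Big\|_{2j|\F_0}.
\end{equation}

The next lemma is used with $\rho=1$ for the derivative processes, and with $\rho=1-\beta$ for the coupling.

\begin{lem}\label{key}
Let $0<\eps_n\to0$, let $\eta_n$ be $\F_0$-measurable and bounded in $L^1$, and let $h^n$ be progressive and uniformly bounded. Let $\tau_n\le T$ be stopping times, and let $\rho$ be a measurable function with values in $(0,1]$ on $[0,\tau_n)$. Suppose that $\Delta^n_0=\Theta_0(X_0+\eps_n\eta_n)-Y_0$, and that up to time $\tau_n$
\begin{equation}\label{D}
\dd\Delta^n_s=\Big\{\frac{\tilde b_s(Y_s+\rho_s\Delta^n_s)-\tilde b_s(Y_s)}{\rho_s}+\eps_nG_sh^n_s\Big\}\dd s
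+\frac{\tilde\sigma_s(Y_s+\rho_s\Delta^n_s)-\tilde\sigma_s(Y_s)}{\rho_s}\dd W_s.
\end{equation}
Then $\cn{(\Delta^n)^\star_{\tau_n}}{j}\le c\eps_n(|\eta_n|+\|h^n\|_\infty)$ for each $j\ge1$, and
\[
\sup_{s\le\tau_n}\big|\eps_n^{-1}\Delta^n_s-G_sV_s(\eta_n,h^n)\big|\to0\quad\text{in probability}.
\]
\end{lem}

\begin{proof}
By (Z3), the two difference quotients in \eqref{D} have total size at most $\ell_s|\Delta^n_s|$. So the moment bound follows from Lemma \ref{gr}(2). In particular, $\eps_n^{-1}(\Delta^n)^\star_{\tau_n}$ is tight. Let
\[
\omega_s(\delta)=\sup_{0<|y|\le\delta}\ \sum_{g\in\{\tilde b,\tilde\sigma\}}\frac{|g_s(Y_s+y)-g_s(Y_s)-\nabla_yg_s(Y_s)|}{|y|},\qquad\omega_s(0)=0.
\]
By (Z3) and (Z4), almost surely $2\ell_s\ge\omega_s(\delta)\downarrow0$ as $\delta\downarrow0$ for a.e.\ $s$. Hence $\int_0^T\omega_s(\delta)^2\dd s\downarrow0$ a.s.

The process $\eps_n^{-1}\Delta^n-GV(\eta_n,h^n)$, stopped at $\tau_n$, satisfies the hypothesis of Lemma \ref{gr} with
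\[
w^n_s=\eps_n^{-1}|\Delta^n_s|\,\omega_s(|\Delta^n_s|)1_{\{s<\tau_n\}}.
\]
By the above, $\int_0^T(w_s^n)^2\dd s\to0$ in probability. The initial value is at most $c\eps_n^\alpha|\eta_n|^{1+\alpha}$ by (Z1). Lemma \ref{gr}(1) completes the proof.
\end{proof}

To return to the original coordinates we use the following consequence of (Z1):
\begin{equation}\label{back}
|\Theta_s^{-1}(Y_s+y)-X_s-G_s^{-1}y|\le c|y|^{1+\alpha}.
\end{equation}

\subsection{Proof of Theorem \ref{T2}(1)}

First take $X=X^{\mu,x}$ and $\Delta^n=\Theta(X^{\mu,x+\eps_nv})-Y$. Lemma \ref{key} applies with $\rho=1$, $h^n=0$, $\eta_n=v$ and $\tau_n=T$. With \eqref{back}, it shows that the difference quotients are bounded in every $L^j(\Omega\to C([0,T];\R^d))$ and converge in probability to $V(v,0)$. So they converge in each of these spaces, and
\begin{equation}\label{dec}
\nabla_vX^{\mu,x}=V(v,0).
\end{equation}
The second bound in \eqref{dmom} follows from \eqref{V}.

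From now on $X=X^\mu$. For $F\in L^k(\Omega\to\R^d)$ define
\[
\Psi_s(F)=\E\big[D^Lb_s^{(1)}(z,\mu_s)(X_s)F\big]\big|_{z=X_s},\qquad\text{so that}\quad|\Psi_s(F)|\le K\|F\|_k.
\]
By Lemma \ref{chain} and (U), $\Psi_s(F)$ is a limit of difference quotients of $b^{(1)}_s$. Hence the processes $\Psi_s(V_s)$ below are progressive.

Define a linear operator $\mathcal T$ on $\HH$ by $(\mathcal Th)_s=\Psi_s(V_s(0,h))$. By \eqref{V},
\[
|(\mathcal Th)_s|^{2k}\le c\int_0^s\E|h_r|^{2k}\dd r.
\]
Iterating, we get $\|\mathcal T^i\|^{2k}\le(cT)^i/i!$, so $I-\mathcal T$ has a bounded inverse. For $\F_0$-measurable $\eta\in L^k$, put
\[
h^\eta=(I-\mathcal T)^{-1}\Psi(V(\eta,0)),\qquad V^\eta=V(\eta,h^\eta).
\]
Both are linear in $\eta$, and $h^\eta=\Psi(V^\eta)$. By \eqref{V} we have first $\|h^\eta\|_\HH\le c\|\eta\|_k$, and then
\begin{equation}\label{Veta}
|h^\eta_s|\le K\|V_s^\eta\|_k\le c\|\eta\|_k,\qquad\cn{(V^\eta)_T^\star}{j}\le c(|\eta|+\|\eta\|_k).
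\end{equation}

We treat directional derivatives and $L$-derivatives together. Let $0<\eps_n\to0$, and let $\eta_n$ be $\F_0$-measurable and bounded in $L^k$. Assume one of the following:
\begin{enumerate}
\item[(A)] $\eta_n=\eta$ does not depend on $n$;
\item[(B)] the hypotheses of Theorem \ref{T3} hold.
\end{enumerate}
In the limit arguments below, constants may depend on $\sup_n\|\eta_n\|_k$.

Call a sequence of random variables $F_n$ \emph{dominated} if $\cn{F_n}{2k}\le c(1+|\eta_n|)$. Such a sequence is bounded in $L^k$. In case (A), $|F_n|^k$ is uniformly integrable, because
\[
\E[|F_n|^k1_E]\le c\,\E\big[(1+|\eta|)^k\PP(E|\F_0)^{1/2}\big]\to0\quad\text{as }\PP(E)\to0.
\]
Since $k>1$ in case (B), a dominated sequence is uniformly integrable in both cases.

Let $X^n$ solve \eqref{MV} with $X^n_0=X_0+\eps_n\eta_n$, and put
\[
\mu^n_s=\law_{X^n_s},\qquad U^n=\frac{X^n-X}{\eps_n},\qquad
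Q^n_s(z)=\frac{b_s^{(1)}(z,\mu^n_s)-b_s^{(1)}(z,\mu_s)}{\eps_n}.
\]
By \eqref{stab} and Lemma \ref{chain}, $(U^n)_T^\star$ is dominated and $|Q^n|\le c$.

\begin{prp}\label{P1}
In cases {\rm(A)} and {\rm(B)}, $(U^n-V^{\eta_n})_T^\star\to0$ in probability. If $\bar X^n$ are progressive and $\bar X^n_s\to X_s$ in probability for each $s$, then $Q^n(\bar X^n)-h^{\eta_n}\to0$ in $\HH$.
\end{prp}

\begin{proof}
By (Z2), $\Delta^n=\Theta(X^n)-Y$ solves \eqref{D} with $\rho=1$ and
\[
h^n_s=G_s^{-1}\nabla\Theta_s(X^n_s)Q^n_s(X^n_s).
\]
Put $V^n=V(\eta_n,h^n)$. Lemma \ref{key} and \eqref{back} give
\begin{equation}\label{UV}
(U^n-V^n)_T^\star\to0\quad\text{in probability}.
\end{equation}
This sequence is dominated, by \eqref{V}.

Fix $s$ and points $z_n\to z$, and put $\xi_{n,r}=X_s+r\eps_nU^n_s$. By Lemma \ref{chain},
\[
Q^n_s(z_n)=\int_0^1\E[F_{n,r}U^n_s]\dd r,\qquad F_{n,r}=D^Lb^{(1)}_s(z_n,\law_{\xi_{n,r}})(\xi_{n,r}).
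\]
For each $r$ we have $\xi_{n,r}\to X_s$ in $L^k$. So $F_{n,r}$ tends in probability to $F=D^Lb^{(1)}_s(z,\mu_s)(X_s)$, and $\|F_{n,r}\|_{k^*}\le K$. In case (B), for large $n$ we also have $|F_{n,r}|^{k^*}\le C(1+|\xi_{n,r}|^k)$ for some constant $C$, so these variables are uniformly integrable. In both cases, (U) and \eqref{UV} now give
\[
Q^n_s(z_n)-\E[FV^n_s]=\int_0^1\E[(F_{n,r}-F)U^n_s]\dd r+\E[F(U^n_s-V^n_s)]\to0.
\]
Apply this with $z_n=\bar X^n_s$ and $z=X_s$, along a.s.\ convergent subsequences. It follows that $Q^n_s(\bar X^n_s)-\Psi_s(V^n_s)\to0$ in probability for each $s$. These differences are uniformly bounded, so
\begin{equation}\label{Q}
Q^n(\bar X^n)-\Psi(V^n)\to0\quad\text{in }\HH.
\end{equation}

By (Z1), $h^n-Q^n(X^n)\to0$ in $\HH$. So \eqref{Q} with $\bar X^n=X^n$ gives
\[
(I-\mathcal T)(h^n-h^{\eta_n})=h^n-\Psi(V^n)\to0,
\]
and therefore $h^n-h^{\eta_n}\to0$ in $\HH$. By \eqref{V}, $\|(V^n-V^{\eta_n})^\star_T\|_k\to0$. Both assertions now follow from \eqref{UV} and \eqref{Q}.
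\end{proof}

Take case (A) with $\eta=\phi(X_0)$. The sequence $(U^n-V^\eta)^\star_T$ is dominated and tends to $0$ in probability, hence in $L^k$. Thus $\nabla_\phi X^\mu=V^{\phi(X_0)}$, and \eqref{Veta} gives the first bound in \eqref{dmom}.\qed

\subsection{The coupling}

For $t$ and $\beta$ as in Theorem \ref{T2}(2), define
\[
M^\eta=\int_0^t\big\langle\zeta_s(X_s)\{\beta'_sV_s(\eta,0)+h^\eta_s\},\dd W_s\big\rangle.
\]

\begin{prp}\label{P2}
In cases {\rm(A)} and {\rm(B)},
\[
\lim_{n\to\infty}\sup_{|f|\le1}\Big|\frac{\E f(X^n_t)-\E f(X_t)}{\eps_n}-\E[f(X_t)M^{\eta_n}]\Big|=0.
\]
\end{prp}

\begin{proof}
The weight $M^\eta$ is affine in $\beta$. Every $\beta$ is an affine combination of $s/t$ and $(1-\delta)s/t+\delta\beta_s$, and the latter has positive derivative for small $\delta>0$. So we may assume $\beta'>0$. Then $\rho=1-\beta$ takes values in $(0,1]$ on $[0,t)$. In this proof, constants may depend on $t$ and $\beta$.

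(a) \emph{Construction.} Let $\pi$ be the projection of $\R^d$ onto the closed unit ball. On $[0,t]$ consider
\begin{equation}\label{Z}
\dd Z^n_s=\big\{\tilde b_s(Z^n_s)-\beta_s'\pi(\Delta^n_s)\big\}\dd s+\tilde\sigma_s(Z^n_s)\dd W_s,\qquad
\Delta^n_s=\frac{Z^n_s-Y_s}{\rho_s},
\end{equation}
with $Z^n_0=\Theta_0(X^n_0)$. The system for $(Y,Z^n)$ has coefficients that are continuous in space and of linear growth, so it has a weak solution.

Pathwise uniqueness also holds. The first component is unique by Section 3. The second solves \eqref{Y} with a bounded $h$, so $\int_0^t\Lambda_s(Z^n_s)^2\dd s<\infty$ by (Z4). On each $[0,t']$ with $t'<t$, the control is Lipschitz in $Z^n$. Thus Lemma \ref{gr}(1), with $\ell_s=c(t')+\Lambda_s(Z_s^n)$, applies to the difference of two solutions. By the Yamada--Watanabe theorem, \eqref{Z} has a solution on the given probability space.

(b) \emph{Meeting at time $t$.} Let $\tau_n=t\wedge\inf\{s<t:|\Delta^n_s|\ge1\}$. Before $\tau_n$ we have $\pi(\Delta^n)=\Delta^n$. Since $\rho'=-\beta'$, the control then cancels the derivative of $1/\rho$, and $\Delta^n$ solves \eqref{D} with $h^n=0$. The coefficients of this equation are bounded by $\ell_s$ before $\tau_n$, so $\Delta^n$ extends continuously to $[0,\tau_n]$. As $\rho_t=0$, the process $\bar X^n_s=\Theta_s^{-1}(Z^n_s)$ satisfies
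\begin{equation}\label{meet}
\bar X^n_t=X_t\quad\text{on }\{\tau_n=t\}.
\end{equation}
Put $\delta_n=1\wedge(\Delta^n)^\star_{\tau_n}$. Then $|\pi(\Delta^n_s)|\le\delta_n$ for all $s<t$, and $\delta_n=1$ on $\{\tau_n<t\}$. By Lemma \ref{key}, $\delta_n/\eps_n$ is dominated, hence uniformly integrable, and $\delta_n\to0$ in probability. Since $\delta_n\le1$, it follows that
\begin{equation}\label{small}
\PP(\tau_n<t)\le\E\delta_n^2=\eps_n\E\big[\delta_n\cdot\delta_n/\eps_n\big]=o(\eps_n).
\end{equation}

(c) \emph{Change of measure.} By (Z2),
\[
\dd\bar X^n_s=b_s(\bar X^n_s,\mu^n_s)\dd s+\sigma_s(\bar X^n_s)(\dd W_s-\theta^n_s\dd s),\qquad\bar X^n_0=X^n_0,
\]
where
\[
\theta^n_s=\zeta_s(\bar X^n_s)\big\{\beta'_s(\nabla\Theta_s(\bar X^n_s))^{-1}\pi(\Delta^n_s)+\eps_nQ^n_s(\bar X^n_s)\big\}.
\]
Put
\[
N_n=\int_0^t\langle\theta^n_s,\dd W_s\rangle,\qquad S_n=\int_0^t|\theta^n_s|^2\dd s,\qquad R_n=\ee^{N_n-S_n/2}.
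\]
We have $|\theta^n|\le c(\delta_n+\eps_n)$, so $\theta^n$ is bounded and $\E N_n^2=\E S_n=o(\eps_n)$. Girsanov's theorem and weak uniqueness for \eqref{FR} with the flow $\mu^n$ give
\[
\E f(X^n_t)=\E[R_nf(\bar X^n_t)].
\]
The variable $R_n-1-\log R_n$ is nonnegative and has mean $\frac12\E S_n$. Hence $\E|R_n-1-N_n|\le\E S_n$. For $|f|\le1$, \eqref{meet} and \eqref{small} now yield
\begin{equation}\label{main}
\begin{split}
\big|\E f(X^n_t)-\E[(1+N_n)f(X_t)]\big|&\le\E S_n+2\E\big[(1+|N_n|)1_{\{\tau_n<t\}}\big]\\
&\le2\E S_n+3\PP(\tau_n<t)=o(\eps_n).
\end{split}
\end{equation}

(d) \emph{The first order term.} By the BDG inequality, $\E|\eps_n^{-1}N_n-M^{\eta_n}|\le c\,\E J_n$, where
\[
J_n^2=\int_0^t\big|\eps_n^{-1}\theta^n_s-\zeta_s(X_s)\{\beta'_sV_s(\eta_n,0)+h_s^{\eta_n}\}\big|^2\dd s.
\]
The sequence $J_n\le c(1+\delta_n/\eps_n+V(\eta_n,0)^\star_t)$ is dominated, so it suffices to show that $J_n\to0$ in probability.

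On $\{\tau_n=t\}$ we have $(\bar X^n-X)^\star_t\le c\delta_n$. So $(\bar X^n-X)^\star_t\to0$ in probability. The following three quantities therefore tend to $0$ in probability:
\begin{gather*}
\sup_{s<t}\big|\eps_n^{-1}(\nabla\Theta_s(\bar X^n_s))^{-1}\pi(\Delta^n_s)-V_s(\eta_n,0)\big|,\\
\int_0^t|Q^n_s(\bar X^n_s)-h^{\eta_n}_s|^2\dd s,\qquad\int_0^t|\zeta_s(\bar X^n_s)-\zeta_s(X_s)|^2\dd s.
\end{gather*}
For the first, use Lemma \ref{key}, (Z1) and \eqref{small}. For the second, use Proposition \ref{P1}, with $\bar X^n=X$ after time $t$. For the third, use that $\zeta$ is bounded and continuous in space. Since $V(\eta_n,0)^\star_t$ is tight and $h^{\eta_n}$ is bounded, $J_n\to0$ in probability. Together with \eqref{main}, this proves the proposition.
\end{proof}

\subsection{Proofs of Theorems \ref{T2}(2) and \ref{T3}}

Case (A) of Proposition \ref{P2}, applied to $\pm\eta$, shows that for every $\F_0$-measurable $\eta\in L^k$,
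\begin{equation}\label{gat}
\frac{\dd}{\dd\eps}\Big|_{\eps=0}P_tf(\law_{X_0+\eps\eta})=\E[f(X_t)M^\eta].
\end{equation}
Take $\eta=\phi(X_0)$. The part of $M^\eta$ containing $h^\eta=\Psi(\nabla_\phi X^\mu)$ gives the second term of \eqref{BSM}. For the other part, condition on $\F_0$. The system \eqref{FR}, \eqref{lin} with $h=0$ is pathwise unique, hence unique in law. So by \eqref{dec}, the conditional law of $(X,V(\eta,0),W)$ is the law of $(X^{\mu,x},\nabla_{\phi(x)}X^{\mu,x},W)$ at $x=X_0$. This gives the first term of \eqref{BSM}.

Next take $\beta_s=s/t$ and $p^*=p/(p-1)$. By the BDG inequality, \eqref{V} and \eqref{Veta},
\[
\cn{M^\eta}{p^*}\le ct^{-1/2}(|\eta|+\|\eta\|_k).
\]
H\"older's inequality, applied first conditionally and then unconditionally, gives
\begin{equation}\label{bd}
|\E[f(X_t)M^\eta]|\le\frac c{\sqrt t}\Big\|\cn{f(X_t)}{p}\Big\|_{k^*}\|\eta\|_k.
\end{equation}

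Given $\mu'$, choose $(X_0,X_0+\eta)$ to be an optimal coupling of $\mu$ and $\mu'$. Apply \eqref{gat} and \eqref{bd} at each initial value $X_0+r\eta$. For $|f|\le1$, they show that $r\mapsto P_tf(\law_{X_0+r\eta})$ is differentiable with derivative at most $ct^{-1/2}\W_k(\mu,\mu')$ in absolute value. This proves \eqref{TV}, and in particular the continuity of $P_tf$. Since $M^\eta$ is linear in $\eta$, \eqref{gat} and \eqref{bd} also give intrinsic differentiability and \eqref{grad}. Theorem \ref{T2} is proved.

For Theorem \ref{T3}, let $0\ne\phi_n\to0$ in $T_{\mu,k}$. Apply case (B) of Proposition \ref{P2} with $\eps_n=\|\phi_n\|_{L^k(\mu)}$ and $\eta_n=\phi_n(X_0)/\eps_n$. It gives
\[
P_tf(\mu\circ(id+\phi_n)^{-1})-P_tf(\mu)-D^I_{\phi_n}P_tf(\mu)=o(\|\phi_n\|_{L^k(\mu)}),
\]
which is the required $L$-differentiability.\qed

\section{A counterexample for fixed balls}

We show that the conclusions fail if $\mathbb L^p_q$ is replaced by $\tilde L^p_q$ in $(H)$. The reason is that an unbounded drift can carry the solution quickly through each fixed ball, while keeping it inside a moving region where $b^{(0)}$ is large.

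\begin{prp}
Let $d=m=T=1$, $\sigma=1$ and $b^{(1)}_t(x,\mu)=x$. There is a smooth $b^{(0)}$, belonging to $\tilde L^p_q$ for all $(p,q)\in\mathscr K$, for which \eqref{dmom}, \eqref{grad} and \eqref{TV} all fail.
\end{prp}

\begin{proof}
Choose $g\in C_c^\infty((-2,2))$ with $g(z)=z$ on $[-1,1]$, and put
\[
b^{(0)}_t(x)=\sum_{n\ge1}(n-1)\,g(x-10^n\ee^t).
\]
A fixed ball $B(z,1)$ meets the support of at most one summand. It meets that of the $n$-th summand for a total time of at most $6\cdot10^{-n}$. Hence $\|b^{(0)}\|^q_{\tilde L^p_q}\le c\sup_nn^q10^{-n}<\infty$. The drift is smooth, has linear growth and does not depend on $\mu$. Write $X^x$ for the solution started at $x$.

Let $n\ge16$ and $Z^z_s=X_s^{10^n+z}-10^n\ee^s$ for $|z|<1$. While $|Z^z|\le1$ we have $\dd Z^z_s=nZ^z_s\dd s+\dd W_s$. So until $Z^z$ leaves $(-1,1)$,
\[
Z^z_s=\ee^{ns}(z+I_s),\qquad I_s=\int_0^s\ee^{-nr}\dd W_r.
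\]
By Doob's inequality, the event $E_n=\{I_1^\star<n^{-1/4}\}$ has probability at least $1-\frac1{2\sqrt n}\ge\frac78$.

Let $s_n=(\log n)/(4n)$. On $E_n$ we have $(Z^0)^\star_{s_n}<1$, so $\nabla_1X^{10^n}_{s_n}=\ee^{ns_n}=n^{1/4}$. This contradicts \eqref{dmom} as $n\to\infty$.

Next fix $t>0$ so small that, with probability at least $\frac78$, the oscillation of $W$ on $[0,t]$ is less than $1$. Take $z=n^{-1/4}$. On $E_n$, the process $Z^z$ cannot hit $0$ before it hits $1$. Its drift is nonnegative on $[0,1]$, so it can pass from $1$ to $0$ only if $W$ falls by at least $1$. The symmetric statements hold for $Z^{-z}$. Thus $Z^{-z}_t<0<Z^z_t$ with probability at least $\frac34$. For $f=1_{(10^n\ee^t,\infty)}$ we obtain
\[
P_tf(\delta_{10^n+z})-P_tf(\delta_{10^n-z})\ge\tfrac12,\qquad\W_k(\delta_{10^n+z},\delta_{10^n-z})=2n^{-1/4}.
\]
This contradicts \eqref{TV}. By the mean value theorem, it also contradicts \eqref{grad} at Dirac measures.
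\end{proof}

\begin{thebibliography}{99}

\bibitem{ATW} M. Arnaudon, A. Thalmaier, F.-Y. Wang, \emph{Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below}, Bull. Sci. Math. 130 (2006), 223--233.

\bibitem{BRW} J. Bao, P. Ren, F.-Y. Wang, \emph{Bismut formula for Lions derivative of distribution-path dependent SDEs}, J. Differential Equations 282 (2021), 285--329.

\bibitem{B} J.-M. Bismut, \emph{Large Deviations and the Malliavin Calculus}, Birkh\"auser, 1984.

\bibitem{BCD} E. Bru\`e, M. Colombo, C. De Lellis, \emph{Positive solutions of transport equations and classical nonuniqueness of characteristic curves}, arXiv:2003.00539.

\bibitem{CC} L. Caravenna, G. Crippa, \emph{A directional Lipschitz extension lemma, with applications to uniqueness and Lagrangianity for the continuity equation}, Comm. Partial Differential Equations 46 (2021), 1488--1520.

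\bibitem{EG} L. C. Evans, R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{G} L. Galeati, \emph{Almost-everywhere uniqueness of Lagrangian trajectories for 3D Navier--Stokes revisited}, arXiv:2406.12788.

\bibitem{GW} A. Guillin, F.-Y. Wang, \emph{Degenerate Fokker--Planck equations: Bismut formula, gradient estimate and Harnack inequality}, J. Differential Equations 253 (2012), 20--40.

\bibitem{HSW} X. Huang, Y. Song, F.-Y. Wang, \emph{Bismut formula for intrinsic/Lions derivatives of distribution dependent SDEs with singular coefficients}, arXiv:2105.11116.

\bibitem{P} P. Protter, \emph{Stochastic Integration and Differential Equations}, 2nd ed., Springer, 2004.

\bibitem{R} P. Ren, \emph{Bismut formula for intrinsic derivative of DDSDEs with singular interactions}, arXiv:2604.08899.

\bibitem{RW} P. Ren, F.-Y. Wang, \emph{Bismut formula for Lions derivative of distribution dependent SDEs and applications}, J. Differential Equations 267 (2019), 4745--4777.

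\bibitem{W11} F.-Y. Wang, \emph{Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds}, Ann. Probab. 39 (2011), 1449--1467.

\bibitem{W} F.-Y. Wang, \emph{Derivative formula for singular McKean--Vlasov SDEs}, arXiv:2109.02030.

\bibitem{XXZZ} P. Xia, L. Xie, X. Zhang, G. Zhao, \emph{$L^q(L^p)$-theory of stochastic differential equations}, Stochastic Process. Appl. 130 (2020), 5188--5211; arXiv:1908.01255.

\bibitem{ZY} S.-Q. Zhang, C. Yuan, \emph{A Zvonkin's transformation for stochastic differential equations with singular drift and applications}, J. Differential Equations 297 (2021), 277--319.

\end{thebibliography}

\end{document}
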